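\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\bN}{\mathbf N}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\Ext}{\mathbf E}
\newcommand{\bfeta}{{\boldsymbol\eta}}
\newcommand{\bfpsi}{{\boldsymbol\psi}}
\newcommand{\bfvarphi}{{\boldsymbol\varphi}}
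\newcommand{\bftau}{{\boldsymbol\tau}}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sX}{\mathcal X}
\newcommand{\sT}{\mathcal T}
\newcommand{\sR}{\mathcal R}
\newcommand{\sE}{\mathcal E}
\newcommand{\sD}{\mathscr D}
\newcommand{\sL}{\mathscr L}
\DeclareMathOperator{\curl}{curl}

\title[Stochastic FSI with Navier slip by one Galerkin limit]
{Stochastic fluid-structure interaction with Navier slip:
existence by a single Galerkin limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tawri's theorem on martingale solutions for a
two-dimensional incompressible viscous fluid coupled, through the Navier slip
condition, to an elastic wall that moves in both directions. Fluid and wall are
driven by multiplicative noise. An explicit stream function formula parametrizes
all velocities satisfying the constraints by a fixed Hilbert space. In these
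coordinates the Galerkin approximations are ordinary stochastic differential
equations which keep the constraints and the energy balance exactly, and Hopf's
compactness argument applies path by path. The proof has one limit passage, and
uses no splitting, penalization, artificial viscosity or fixed point for the
geometry.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a viscous incompressible fluid in a planar channel whose
upper wall is an elastic shell. The wall moves both vertically and
horizontally, the fluid may slip along it, and both are subject to
multiplicative noise. The fluid domain is therefore random and is one of the
unknowns. Weak solutions of the deterministic problem were constructed by Muha
and \v Cani\'c \cite{MC16}, and the stochastic problem without slip was treated
in \cite{TC23,T23}. Tawri \cite[Theorem 5.3]{T24} proved that the stochastic
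problem with slip has a martingale solution up to an almost surely positive
stopping time. Later work on slip coupling deals with deterministic models
\cite{CKS26,MR26,TW26} or with compressible fluids and transport noise
\cite{CG26}, and we know of no other proof of her theorem.

The proof in \cite{T24} splits the system in time, poses the fluid equations on
artificial domains, penalizes the two constraints and adds viscosity to the
structure. Two stochastic compactness arguments remove these modifications.
They rest on estimates for time translates of the velocity, obtained by testing
with mollified and divergence-corrected copies of the solution.
\textbf{Here the theorem, with the same hypotheses and the same stopping time,
is obtained from one Galerkin approximation and its energy estimate.} It is
stated as Theorem \ref{main}. Remark \ref{compare} compares the two
formulations and explains how we read three misprints in the definition of a
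solution in \cite{T24}.

The first difficulty is that incompressibility and the kinematic condition
depend on the displacement $\bfeta$. We solve both by a formula
$\bu=\sT_\bfeta a$, where $a$ ranges over a fixed space and has
$\partial_t\bfeta$ as one of its components. Restricting $a$ to a
finite-dimensional subspace then gives a closed stochastic differential
equation.

The second difficulty is compactness. The equation itself shows that each
component of the momentum is equicontinuous in time. The kinetic energy is a
coercive form in $a$, so these components determine $a$, and the velocities
converge weakly \emph{at every time}. The viscous bound turns this into strong
convergence. It also follows that the limit is adapted.

The third difficulty is that test functions are random. We pass to the limit
only for test functions $\sT_\bfeta e$ with $e$ deterministic. General test
processes are reached afterwards by It\^o's product rule.

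Several ingredients come from earlier work. Galerkin bases made of Piola
transforms and of lifted structure modes are used in \cite{CDEG05,LR14}, with
slip in \cite{MR26}, and with transport noise in \cite{BMM24}. There the basis
is attached to a prescribed, regularized geometry, and a fixed point and a
further limit are needed. Testing a stochastic problem with fixed functions
carried along by the unknown geometry is an idea of \cite{BMM24}. A Galerkin
construction for a deterministic two-dimensional model appears in \cite{GPP08},
and liftings by stream functions in \cite{CGH21}. The map in Lemma \ref{map} is
a variant of the regularizing diffeomorphism of water wave theory
\cite{L05,ABZ14}. The variable $a$ is a quasi-velocity in the sense of
nonholonomic mechanics. The compactness argument goes back to Hopf \cite{H51},
and the stochastic integral is identified by the method of Brze\'zniak and
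Ondrej\'at, see \cite{O10,HS12}. No result of these papers is assumed. We use
only textbook facts on Sobolev spaces, Korn's inequality on a Lipschitz domain,
and standard stochastic analysis \cite{DZ14}.

\section{Problem setup}

\subsection{The deterministic model and its weak form}
Let $\sO=(0,L)\times(0,1)$, with coordinates $(z,r)$. Its left, right and
bottom sides $\Gamma_{in},\Gamma_{out},\Gamma_b$ are called the fixed sides.
The top side $\Gamma$ is identified with $(0,L)$. A displacement
$\bfeta=(\eta_z,\eta_r)$ moves $\Gamma$ to the curve
$\bfvarphi(z)=(z,1)+\bfeta(z)$, which together with the fixed sides bounds the
fluid domain $\sO_\bfeta$. Put
\[
\bN_\bfeta=(-\partial_z\eta_r,\,1+\partial_z\eta_z),\qquad
S_\bfeta=|\bN_\bfeta|,\qquad
\bn^\bfeta=\bN_\bfeta/S_\bfeta,\qquad
\bftau^\bfeta=\partial_z\bfvarphi/S_\bfeta .
\]
On $\Gamma$, fluid quantities are evaluated at $\bfvarphi(z)$ and integrals are
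taken with respect to $dz$. We write $\nabla^\perp=(\partial_r,-\partial_z)$,
$\curl\bu=\partial_zu_r-\partial_ru_z$ and $\bu\times\bv=u_zv_r-u_rv_z$.

\smallskip
\noindent\textbf{The fluid:} With $\nu>0$,
$\bD(\bu)=\frac12(\nabla\bu+\nabla\bu^T)$ and $\sigma=-pI+2\nu\bD(\bu)$,
\begin{equation}\label{fluid}
\begin{gathered}
\partial_t\bu+(\bu\cdot\nabla)\bu=\nabla\cdot\sigma+F^{ext}_u,\qquad
\nabla\cdot\bu=0\quad\text{in }\sO_\bfeta,\\
p+\tfrac12|\bu|^2=P_{in/out}(t),\ \ u_r=0\ \text{ on }\Gamma_{in/out},\qquad
u_r=\partial_ru_z=0\ \text{ on }\Gamma_b .
\end{gathered}
\end{equation}
The data $P=(P_{in},P_{out})$ belong to $L^2(0,T)$.

\smallskip
\noindent\textbf{The structure:} Let $\langle\sL_e\cdot,\cdot\rangle$ be a
bounded, symmetric, coercive form on $\bH^2_0(0,L)$. Then
\begin{equation}\label{structure}
\partial_t^2\bfeta+\sL_e\bfeta=-\sigma\bN_\bfeta+F^{ext}_\eta,\qquad
\bfeta=\partial_z\bfeta=0\ \text{ at }z=0,L .
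\end{equation}

\noindent\textbf{The slip coupling:} For some $\alpha>0$,
\begin{equation}\label{slip}
(\partial_t\bfeta-\bu)\cdot\bn^\bfeta=0,\qquad
(\partial_t\bfeta-\bu)\cdot\bftau^\bfeta
=\alpha\,\sigma\bn^\bfeta\cdot\bftau^\bfeta\quad\text{on }\Gamma .
\end{equation}

Call a pair $(\bq,\bfpsi)\in\bH^1(\sO_\bfeta)\times\bL^2(0,L)$
\emph{admissible} if
\begin{equation}\label{adm}
\nabla\cdot\bq=0,\qquad q_r=0\ \text{ on the fixed sides},\qquad
(\bq-\bfpsi)\cdot\bN_\bfeta=0\ \text{ on }\Gamma .
\end{equation}
Let $\bv=\partial_t\bfeta$. Without external forces, testing with an admissible
pair and using the transport theorem gives formally
\[
\frac d{dt}\Big(\int_{\sO_\bfeta}\bu\cdot\bq+\int_\Gamma\bv\cdot\bfpsi\Big)
=\int_{\sO_\bfeta}\bu\cdot\partial_t\bq+\int_\Gamma\bv\cdot\partial_t\bfpsi
+F_\bfeta(\bu,\bv;\bq,\bfpsi),
\]
where
\begin{equation}\label{F}
\begin{split}
F_\bfeta(\bu,\bv;\bq,\bfpsi)={}&
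-\frac12\int_{\sO_\bfeta}\big((\bu\cdot\nabla)\bu\cdot\bq
-(\bu\cdot\nabla)\bq\cdot\bu\big)
-2\nu\int_{\sO_\bfeta}\bD(\bu):\bD(\bq)\\
&+\frac12\int_\Gamma(\bv\cdot\bN_\bfeta)(\bu\cdot\bq)
-\frac1\alpha\int_\Gamma S_\bfeta\big((\bu-\bv)\cdot\bftau^\bfeta\big)
\big((\bq-\bfpsi)\cdot\bftau^\bfeta\big)\\
&-\langle\sL_e\bfeta,\bfpsi\rangle
+P_{in}\int_{\Gamma_{in}}q_z-P_{out}\int_{\Gamma_{out}}q_z .
\end{split}
\end{equation}

\subsection{Stochastic framework on the reference domain}
\subsubsection{ALE mappings}
Fix $s\in(\frac32,2)$, with norms normalized so that
$\|\cdot\|_{\bH^s}\le\|\cdot\|_{\bH^2_0}$. The Arbitrary Lagrangian-Eulerian
(ALE) map is the harmonic map equal to $\bfvarphi$ on $\Gamma$ and to the
identity on the fixed sides. In terms of the sine coefficients $\bfeta_i$ of
$\bfeta$,
\begin{equation}\label{ale}
A_\bfeta=\mathrm{id}+\sum_{i\ge1}\bfeta_i\sin(\lambda_iz)
\frac{\sinh(\lambda_ir)}{\sinh\lambda_i},\qquad\lambda_i=\frac{i\pi}L .
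\end{equation}
Write $J_\bfeta=\det\nabla A_\bfeta$,
$\nabla^\bfeta f=\nabla f(\nabla A_\bfeta)^{-1}$ and $\bw=\partial_tA_\bfeta$.
Since $\sum\lambda_i|\bfeta_i|\le C\|\bfeta\|_{\bH^s}$ on $\bH^s_0(0,L)$, there
is a constant $C_*$ with
$\sup_\sO|\nabla A_\bfeta-I|\le C_*\|\bfeta\|_{\bH^s}$, where $|\cdot|$ is the
operator norm. Any such constant will do, in particular that of \cite{T24}. As
there, $\delta_1,\delta_2>0$ and $\bfeta_0\in\bH^2_0(0,L)$ are assumed to
satisfy
\begin{equation}\label{delta}
C_*<\delta_2,\qquad\inf_\sO J_{\bfeta_0}>\delta_1,\qquad
\|\bfeta_0\|_{\bH^2_0}<1/\delta_2 .
\end{equation}

Fix $\rho\in(1/\delta_2,1/C_*)$ and put
\[
\sK=\{\bfeta\in\bH^s_0(0,L):\|\bfeta\|_{\bH^s}\le\rho\},\qquad
\theta=1-C_*\rho>0 .
\]
For $\bfeta\in\sK$ we have $|\nabla A_\bfeta-I|\le1-\theta$, and therefore
\begin{equation}\label{graph}
1+\partial_z\eta_z\ge\theta,\qquad
1+\eta_r=\int_0^1\partial_r(A_\bfeta)_r\,dr\ge\theta .
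\end{equation}
So $\sO_\bfeta$ is the region under the graph of a positive $C^1$ function.
Since $A_\bfeta-\mathrm{id}$ is a contraction, $A_\bfeta$ is a uniformly
bi-Lipschitz $C^1$ diffeomorphism of $\overline\sO$ onto
$\overline{\sO_\bfeta}$. All constants below are uniform over $\bfeta\in\sK$.

\subsubsection{Martingale solutions}
Let $W$ be a Wiener process in a separable Hilbert space $U$ with trace class
covariance $Q$. Put $U_0=Q^{1/2}U$ and $\bL^2=\bL^2(\sO)\times\bL^2(0,L)$, and
let $L_2$ denote Hilbert-Schmidt operators.

\begin{assm}\label{G}
The map $G:\bL^2(\sO)\times\bH^2_0(0,L)\to L_2(U_0;\bL^2)$ satisfies
\begin{gather*}
\|G(\bu,\bfeta)\|\le C(\|\bu\|_{\bL^2}+\|\bfeta\|_{\bH^2_0}),\\
\|G(\bu,\bfeta)-G(\bu',\bfeta')\|
\le C(\|\bu-\bu'\|_{\bL^2}+\|\bfeta-\bfeta'\|_{\bL^2}).
\end{gather*}
\end{assm}

Let $V=\{\bu\in\bH^1(\sO):u_r=0\text{ on the fixed sides}\}$ and
$\sD=V\times\bH^2_0(0,L)$.

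\begin{defn}[Martingale solution]\label{def}
Let $(\bu_0,\bv_0)\in\bL^2$ and $\bfeta_0\in\bH_0^2(0,L)$ be deterministic. A
martingale solution of \eqref{fluid}--\eqref{slip} consists of a filtered
probability space satisfying the usual conditions, an $(\sF_t)$-Wiener process
$W$ with covariance $Q$, an almost surely positive stopping time $T^\bfeta$,
and progressively measurable processes
\begin{align*}
\bu&\in L^2\big(\Omega;L^\infty(0,T;\bL^2(\sO))\cap L^2(0,T;V)\big),\\
\bfeta&\in L^2\big(\Omega;W^{1,\infty}(0,T;\bL^2(0,L))
\cap L^\infty(0,T;\bH^2_0(0,L))\big)
\end{align*}
with the following properties.
\begin{enumerate}
\item Almost surely $\bfeta(0)=\bfeta_0$, and $\nabla^\bfeta\cdot\bu=0$ and
$(\bu|_\Gamma-\partial_t\bfeta)\cdot\bn^\bfeta=0$ for a.e.\ $t$.
\item Let $\bQ=(\bq,\bfpsi)$ be any adapted process with paths in
$L^\infty(0,T;\sD)\cap H^1(0,T;\bL^2)$ such that $\nabla^\bfeta\cdot\bq=0$ and
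$(\bq|_\Gamma-\bfpsi)\cdot\bn^\bfeta=0$ for $t<T^\bfeta$. Then almost surely,
for a.e.\ $t<T^\bfeta$,
\end{enumerate}
\begin{equation}\label{weak}
\begin{split}
\int_\sO J_{\bfeta(t)}&\bu(t)\cdot\bq(t)
+\int_\Gamma\partial_t\bfeta(t)\cdot\bfpsi(t)
=\int_\sO J_{\bfeta_0}\bu_0\cdot\bq(0)+\int_\Gamma\bv_0\cdot\bfpsi(0)\\
&+\int_0^t\int_\sO J_\bfeta\,\bu\cdot
\big(\partial_t\bq-(\bw\cdot\nabla^\bfeta)\bq\big)
+\int_0^t\int_\Gamma\partial_t\bfeta\cdot\partial_t\bfpsi\\
&+\int_0^tF_\bfeta(\bu\circ A_\bfeta^{-1},\partial_t\bfeta;
\bq\circ A_\bfeta^{-1},\bfpsi)
+\int_0^t\big(\bQ,G(\bu,\bfeta)\,dW\big)_{\bL^2}.
\end{split}
\end{equation}
\end{defn}

\begin{remark}\label{compare}
Our test processes include those of \cite{T24}, which are bounded and have
$C^1$ paths in $\sD$. Identity \eqref{weak} is that of
\cite[Theorem 5.2]{T24} before the stopping time, and the function spaces are
those of \cite[Lemma 5.1]{T24}. The main theorem of \cite{T24} is read off from
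these two statements. The printed Definition 1 of \cite{T24} departs from them
in three places, which we treat as misprints. It omits the third integral in
\eqref{F}, and it reverses the sign of the fourth. Neither change is consistent
with \eqref{fluid}--\eqref{slip}. It also lists $H^1(0,T;\bH^1_0)$ among the
spaces for $\bfeta$. That regularity is not established in \cite{T24}, where
the bounds on derivatives of $\partial_t\bfeta$ are lost as the artificial
viscosity vanishes, and we do not claim it either.
\end{remark}

\section{The Galerkin scheme}

\subsection{Coordinates for the constraints}
The Piola transform of $A_\bfeta$ does not preserve the condition $u_r=0$ on
$\Gamma_{in/out}$, so we flatten the domain by another map. For
$f\in L^2(0,L)$ let $f^+$ and $f^-$ be its even and odd $2L$-periodic
extensions. For $\kappa>0$ put
\[
(E^\pm f)(\cdot,r)=e^{-\kappa(1-r)|\partial_z|}f^\pm,\qquad
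\Ext\bv=(E^-v_z,\;rE^+v_r),\qquad
\Psi_\bfeta=\mathrm{id}+\Ext\bfeta .
\]
Parseval's identity for integer $\gamma+\frac12$ and interpolation give
\begin{equation}\label{ext}
\|E^\pm f\|_{H^{\gamma+1/2}(\sO)}\le C\|f^\pm\|_{H^\gamma_{per}},\qquad
\gamma\ge-\tfrac12 .
\end{equation}
In particular $E^\pm$ maps $L^2(0,L)$ boundedly into $L^4(\sO)$ and compactly
into $L^3(\sO)$. The same computation for \eqref{ale} gives
$\|\bw\|_{\bL^4(\sO)}\le C\|\partial_t\bfeta\|_{\bL^2}$.

\begin{lem}[The flattening map]\label{map}
There is $\kappa>0$ such that, for all $\bfeta\in\sK$, the map
$\Psi=\Psi_\bfeta=(\Psi_z,\Psi_r)$ is a $C^1$ diffeomorphism of $\overline\sO$
onto $\overline{\sO_\bfeta}$ with $j_\bfeta:=\det\nabla\Psi\ge\theta^2/2$. It
equals $\bfvarphi$ on $\Gamma$, maps each fixed side onto itself, and satisfies
$\partial_z\Psi_r=0$ on the fixed sides.
\end{lem}

\begin{proof}
The functions $\eta_z^-$ and $\eta_r^+$ are bounded in $H^s_{per}$, so their
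differentiated Fourier series converge absolutely. The Poisson kernel is
positive and has mass one. Hence \eqref{graph} gives
\[
\partial_z\Psi_z\ge\theta,\qquad\partial_r\Psi_r\ge\theta-C\kappa,\qquad
|\partial_r\Psi_z|\le C\kappa,\qquad|\partial_z\Psi_r|\le C,
\]
with $C$ independent of $\kappa$. So $j_\bfeta\ge\theta^2/2$ for small
$\kappa$. By parity, $\Psi_z=z$ and $\partial_z\Psi_r=0$ at $z=0,L$. Also
$\Psi_r=0$ on $\Gamma_b$. For each $r$, the function $\Psi_z(\cdot,r)$ is an
increasing bijection of $[0,L]$. Each level set of $\Psi_z$ is thus a curve
from $\Gamma_b$ to $\Gamma$, parametrized by $r$. Along it $\Psi_r$ increases,
at the rate $j_\bfeta/\partial_z\Psi_z$, from $0$ to the height of the
interface. So $\Psi$ is a bijection onto $\overline{\sO_\bfeta}$.
\end{proof}

We fix this $\kappa$. \emph{In Sections 3 and 4 a function on $\sO_\bfeta$ is
identified with its composition with $\Psi_\bfeta$.} Norms are taken on $\sO$,
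while derivatives under an integral over $\sO_\bfeta$ refer to the physical
variables.

One returns to ALE variables by composing with
$\Theta_\bfeta=\Psi_\bfeta^{-1}\circ A_\bfeta$. This diffeomorphism of the
rectangle preserves each side, and $\nabla\Theta_\bfeta$ and its inverse are
bounded. So $\Theta_\bfeta$ and $\Psi_\bfeta$ are uniformly bi-Lipschitz, and
\begin{equation}\label{Theta}
\|\Theta_\bfeta-\Theta_{\bfeta'}\|_\infty
\le C\big(\|A_\bfeta-A_{\bfeta'}\|_\infty
+\|\Psi_\bfeta-\Psi_{\bfeta'}\|_\infty\big)
\le C\|\bfeta-\bfeta'\|_{\bH^s}.
\end{equation}
The inverses satisfy the same bound. By density of continuous functions, the
maps $(\bfeta,\bu)\mapsto\bu\circ\Theta_\bfeta^{\pm1}$ are continuous from
$\sK\times\bL^2(\sO)$ to $\bL^2(\sO)$.

Our coordinates lie in the following spaces, which do not depend on $\bfeta$:
\begin{align*}
\sX_0&=L^2(\sO)\times\R\times\bL^2(0,L),\\
\sX_1&=\{\phi\in H^1(\sO):\phi=0\text{ on }\Gamma\cup\Gamma_b\}
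\times\R\times\bL^2(0,L),\\
\sX_2&=\{\phi\in H^2(\sO):\phi=0\text{ on }\Gamma\cup\Gamma_b,\
\partial_z\phi=0\text{ on }\Gamma_{in/out}\}\times\R\times\bH^2_0(0,L).
\end{align*}
To $e=(\phi,c,\bfpsi)$ we assign a flux, a stream function and a velocity:
\begin{equation}\label{T}
f_\bfeta e=c-\int_0^z\bfpsi\cdot\bN_\bfeta,\qquad
\Sigma_\bfeta e=\phi+rE^+f_\bfeta e,\qquad
\sT_\bfeta e=j_\bfeta^{-1}\nabla\Psi_\bfeta\,\nabla^\perp\Sigma_\bfeta e .
\end{equation}
The letter $a$ will denote the coordinates of a solution and $e$ those of a
test function. We always write $\bv$ and $\bfpsi$ for the last components of
$a$ and $e$, and put $\bu=\sT_\bfeta a$, $\bq=\sT_\bfeta e$. The mass form is
\[
m_\bfeta(a,e)=\int_{\sO_\bfeta}\bu\cdot\bq+\int_\Gamma\bv\cdot\bfpsi .
\]

\begin{lem}[Properties of the coordinates]\label{coord}
The following hold on $\sK$.
\begin{enumerate}
\item The operators $\sT_\bfeta:\sX_1\to\bL^2(\sO)$ and
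$\sT_\bfeta:\sX_2\to\bH^1(\sO)$, and the form $m_\bfeta$ on $\sX_1$, are
bounded and Lipschitz in $\bfeta\in\bH^s$. Moreover
$\|e\|_{\sX_1}^2\le Cm_\bfeta(e,e)$.
\item The map $e\mapsto(\bq,\bfpsi)$ is a bijection from $\sX_2$ onto the
admissible pairs with $\bfpsi\in\bH^2_0$, and
$\|e\|_{\sX_2}\le C\|(\bq,\bfpsi)\|_\sD$.
\item $\|\bu\|^2_{\bH^1}\le C\int_{\sO_\bfeta}(|\bD(\bu)|^2+|\bu|^2)$ for all
$\bu\in\bH^1(\sO)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{ext}, $\bfeta\mapsto\nabla\Psi_\bfeta$ is a bounded affine map
into $H^{s-1/2}(\sO)\subset W^{1,\beta}(\sO)$ for some $\beta>2$. The latter
space is an algebra of multipliers of $L^2$ and $H^1$. So the matrix
$j_\bfeta^{-1}\nabla\Psi_\bfeta$ and its inverse are bounded and Lipschitz in
$\bfeta$ as multipliers of both spaces.

If $e\in\sX_1$, then $(f_\bfeta e)^+\in H^1_{per}$. If $e\in\sX_2$, then
$\bfpsi\cdot\bN_\bfeta$ lies in the algebra $H^{s-1}(0,L)$ and vanishes at both
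ends, so $(f_\bfeta e)^+\in H^s_{per}$. By \eqref{ext},
$\bfeta\mapsto\Sigma_\bfeta$ is a bounded affine map into the operators from
$\sX_i$ to $H^i(\sO)$, for $i=1,2$. This proves the first claim.

The function $\Sigma_\bfeta e$ vanishes on $\Gamma_b$. Hence $m_\bfeta(e,e)$
controls $\bfpsi$ in $\bL^2$ and $\Sigma_\bfeta e$ in $H^1$. It then controls
$c$, through the trace $\Sigma_\bfeta e|_\Gamma=f_\bfeta e$, and finally $\phi$.

(2) For $\Sigma\in H^2(\sO)$, the chain rule shows that
$\bq=j_\bfeta^{-1}\nabla\Psi\,\nabla^\perp\Sigma$ is the physical field
$\nabla^\perp(\Sigma\circ\Psi^{-1})$. It is divergence free, and by Lemma
\ref{map}
\begin{equation}\label{bc}
\bq\cdot\bN_\bfeta=-\partial_z\Sigma\ \text{ on }\Gamma,\qquad
q_r=-\partial_z\Sigma/\partial_z\Psi_z\ \text{ on the fixed sides}.
\end{equation}
As $\partial_zE^+f_\bfeta e=0$ on $\Gamma_{in/out}$, every $e\in\sX_2$ gives an
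admissible pair.

Conversely, an admissible $\bq$ has a unique stream function $\Sigma$ vanishing
on $\Gamma_b$. The multiplier bound gives
$\|\Sigma\|_{H^2}\le C\|\bq\|_{\bH^1}$. Put $c=\Sigma(0,1)$. By \eqref{bc},
$\Sigma|_\Gamma=c-\int_0^z\bfpsi\cdot\bN_\bfeta$, and
$\phi=\Sigma-rE^+(\Sigma|_\Gamma)$ satisfies the boundary conditions of $\sX_2$
and the required bound.

(3) We argue as in \cite{V12}. For one $\bfeta$ this is Korn's inequality on
the Lipschitz domain $\sO_\bfeta$. Replacing $\bfeta$ by $\bfeta'$ changes
$\bD(\bu)$ in $L^2$ by at most
$C\|\nabla\Psi_\bfeta-\nabla\Psi_{\bfeta'}\|_\infty\|\bu\|_{\bH^1}$. So the
constant is locally bounded on the set $\{\nabla\Psi_\bfeta:\bfeta\in\sK\}$,
which is compact in $C(\overline\sO)$.
\end{proof}

\subsection{The time derivative of a test function}
Since $\partial_t\bfeta$ is only square integrable, we differentiate stream
functions in time, and not velocities. Let $\bu\in V$, and let
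$\chi\in W^{1,4/3}(\sO)$ vanish on $\Gamma_b$. Then $\chi\in L^4(\sO)$ and
$\chi|_\Gamma\in L^2(\Gamma)$. Because $u_r=0$ on $\Gamma_{in/out}$, Green's
formula reads
\begin{equation}\label{green}
\int_{\sO_\bfeta}\bu\cdot\nabla^\perp\chi=I_\bfeta(\bu;\chi,\chi|_\Gamma),
\qquad
I_\bfeta(\bu;\chi,\zeta):=\int_{\sO_\bfeta}\chi\curl\bu
+\int_\Gamma\zeta\,\bu\cdot\partial_z\bfvarphi .
\end{equation}
So if $\bu=\sT_\bfeta a\in V$, the functional $m_\bfeta(a,\cdot)$ extends to
$\sX_0$:
\begin{equation}\label{m0}
m_\bfeta(a,e)=I_\bfeta(\bu;\Sigma_\bfeta e,f_\bfeta e)
+\int_\Gamma\bv\cdot\bfpsi,\qquad
|m_\bfeta(a,e)|\le C(\|\bu\|_{\bH^1}+\|\bv\|_{\bL^2})\|e\|_{\sX_0}.
\end{equation}
Next, $f_\bfeta e=c-\int_0^z\psi_r+h(\bfeta,\bfpsi)$, where
\[
h(\bfeta,\bfpsi)=-\int_0^z\partial_z\bfeta\times\bfpsi
=-\bfeta\times\bfpsi+\int_0^z\bfeta\times\partial_z\bfpsi .
\]
The two expressions show that $h$ is a bounded bilinear map into $L^2(0,L)$,
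both on $\bH^1\times\bL^2$ and on $\bL^2\times\bH^1_0$. For $e\in\sX_2$ define
\begin{equation}\label{R}
\sR_\bfeta(a,e)=I_\bfeta\big(\bu;\ rE^+h(\bv,\bfpsi)-\bq\times\Ext\bv,\
h(\bv,\bfpsi)-\bq\times\bv\big).
\end{equation}

\begin{lem}[Chain rule]\label{chain}
Let $\bfeta\in C([0,t_0];\sK)\cap W^{1,\infty}(0,t_0;\bL^2)$ and
$e\in L^\infty(0,t_0;\sX_2)$. Suppose that
$\partial_t\bfpsi\in L^2(0,t_0;\bL^2)$, and that the time derivative
$\partial_t\bq$ in the physical variables lies in $L^2(0,t_0;\bL^{4/3})$. Then
$e\in H^1(0,t_0;\sX_0)$. For a.e.\ $t$, and every $a\in\sX_1$ with
$\bv=\partial_t\bfeta(t)$ and $\bu\in V$,
\begin{equation}\label{inertia}
\int_{\sO_\bfeta}\bu\cdot\partial_t\bq+\int_\Gamma\bv\cdot\partial_t\bfpsi
=m_\bfeta(a,\partial_te)+\sR_\bfeta(a,e).
\end{equation}
\end{lem}

\begin{proof}
Write $\Sigma=\Sigma_\bfeta e$, $f=f_\bfeta e$ and $\bv=\partial_t\bfeta$. As
$\sO_\bfeta$ lies under a graph, the stream function in the physical variables
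is $\int_0^rq_z$. Its time derivative $\chi=\int_0^r\partial_tq_z$ satisfies
$\nabla^\perp\chi=\partial_t\bq$. Thus $\chi\in L^2(0,t_0;W^{1,4/3})$ and
$\chi=0$ on $\Gamma_b$.

The map $(t,x)\mapsto(t,\Psi_{\bfeta(t)}(x))$ is locally bi-Lipschitz in
$\{r<1\}$, where $\Ext\bv$ is locally bounded. The chain rule gives
\begin{equation}\label{dS}
\partial_t\Sigma=\chi+\bq\times\Ext\bv\quad\text{in }(0,t_0)\times\sO,
\end{equation}
and the right side is square integrable. Regard each term as a function of
$r\in[0,1]$. Then $\Sigma$ and $\chi$ are continuous with values in
$L^1((0,t_0)\times\Gamma)$, and $\bq$ and $\Ext\bv$ are continuous with values
in $L^2((0,t_0)\times\Gamma)$. Letting $r\to1$ we get
\begin{equation}\label{df}
\partial_tf=\chi|_\Gamma+\bq\times\bv\in L^2(0,t_0;L^1(\Gamma)).
\end{equation}

By the two bounds on $h$, the function $f-c$ lies in $H^1(0,t_0;L^2(\Gamma))$
and the product rule applies to it. Integrating \eqref{df} over $\Gamma$ now
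shows that $c\in H^1(0,t_0)$. Then \eqref{dS} shows that $\phi=\Sigma-rE^+f$
lies in $H^1(0,t_0;L^2(\sO))$. Hence $e\in H^1(0,t_0;\sX_0)$, and
\[
\partial_tf=f_\bfeta\partial_te+h(\bv,\bfpsi),\qquad
\partial_t\Sigma=\Sigma_\bfeta\partial_te+rE^+h(\bv,\bfpsi).
\]
Solve \eqref{dS} and \eqref{df} for $\chi$ and $\chi|_\Gamma$, and insert the
results in \eqref{green}. With \eqref{m0} and \eqref{R} this is
\eqref{inertia}.
\end{proof}

\subsection{Approximate solutions}
In coordinates, the drift, the noise and the initial momentum are
\begin{align*}
B(\bfeta,a;e)&=\sR_\bfeta(a,e)+F_\bfeta(\bu,\bv;\bq,\bfpsi),\\
g(\bfeta,a;e)\xi&=\big((\bq\circ\Theta_\bfeta,\bfpsi),\,
G(\bu\circ\Theta_\bfeta,\bfeta)\xi\big)_{\bL^2},\qquad\xi\in U_0,\\
\ell_0(e)&=\int_\sO J_{\bfeta_0}\bu_0\cdot
(\sT_{\bfeta_0}e)\circ\Theta_{\bfeta_0}+\int_\Gamma\bv_0\cdot\bfpsi .
\end{align*}
The drift depends on $t$ through the pressure terms. These equal
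$P_{in}(f_\bfeta e)(0)-P_{out}(f_\bfeta e)(L)$, so they are bounded by
$C|P|\,\|e\|_{\sX_1}$. H\"older's inequality, the trace embedding
$H^1(\sO)\to L^4(\Gamma)$ and
$\|\bu\|_{\bL^4}^2\le C\|\bu\|_{\bL^2}\|\bu\|_{\bH^1}$ give
\begin{equation}\label{bounds}
\begin{split}
|B(\bfeta,a;e)|&\le C\big(1+\|a\|_{\sX_1}+\|\bfeta\|_{\bH^2_0}\big)
\big(1+|P|+\|\bu\|_{\bH^1}^{3/2}\big)\|e\|_{\sX_2},\\
\|g(\bfeta,a;e)\|_{L_2(U_0;\R)}&\le
C\big(\|a\|_{\sX_1}+\|\bfeta\|_{\bH^2_0}\big)\|e\|_{\sX_1}.
\end{split}
\end{equation}

Let $(e_k)$ enumerate the vector $(0,1,0)$, the vectors
$(\cos(\lambda_iz)\sin(l\pi r),0,0)$ with $i\ge0$ and $l\ge1$, and vectors
$(0,0,\bfpsi_l)$. Here the $\bfpsi_l\in C_c^\infty(0,L)^2$ are linearly
independent with dense span in $\bH^2_0$. Even reflection in $z$ and odd
reflection in $r$ show that the span of $(e_k)$ is dense in $\sX_1$ and in
$\sX_2$. Let $X_n=\operatorname{span}(e_1,\dots,e_n)$, and let $Y_n$ be the
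space of last components of elements of $X_n$. Choose $\bfeta_{0,n}\in Y_n$
converging to $\bfeta_0$ in $\bH^2_0$, and take $n$ so large that
$\|\bfeta_{0,n}\|_{\bH^s}<1/\delta_2$.

We seek a continuous adapted process $(\bfeta_n,a_n)$ in $Y_n\times X_n$ such
that, for $k\le n$,
\begin{equation}\label{galerkin}
\begin{split}
\bfeta_n(t)&=\bfeta_{0,n}+\int_0^{t\wedge T_n}\bv_n,\\
\mu^n_k(t):=m_{\bfeta_n(t)}(a_n(t),e_k)&=\ell_0(e_k)
+\int_0^{t\wedge T_n}B(\bfeta_n,a_n;e_k)
+\int_0^{t\wedge T_n}g(\bfeta_n,a_n;e_k)\,dW,
\end{split}
\end{equation}
where $T_n=T\wedge\inf\{t:\|\bfeta_n(t)\|_{\bH^s}\ge1/\delta_2\}$. For $k>n$
put $\mu^n_k=0$.

\begin{thm}[Existence and uniform estimates]\label{energy}
System \eqref{galerkin} has a solution on $[0,T]$, and
$\sup_n\bE\Lambda_n^2<\infty$, where
\[
\Lambda_n=\sup_{t\le T}\big(\|a_n\|^2_{\sX_1}+\|\bfeta_n\|^2_{\bH^2_0}\big)
+\int_0^{T_n}\|\bu_n\|^2_{\bH^1}.
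\]
\end{thm}

\begin{proof}
We drop the index $n$ from the unknowns. For $\bfeta\in Y_n$ in the interior of
$\sK$, all the periodic extensions in \eqref{T} and in $\Psi_\bfeta$ are
smooth. So $\Psi_\bfeta$ and $\sT_\bfeta e_k$ are smooth in $\bfeta$ and
$x\in\overline\sO$. The Gram matrix
$\mathsf M(\bfeta)=(m_\bfeta(e_k,e_l))_{k,l\le n}$ is smooth and invertible,
and $a$ has the coefficient vector $\mathsf M^{-1}\mu$. By \eqref{Theta} and
Assumption \ref{G}, \eqref{galerkin} is a stochastic differential equation for
$(\bfeta,\mu)$ with locally Lipschitz coefficients, the constants being square
integrable in time. It has a solution up to $T_n$ or an earlier explosion time.

Fix $a\in X_n$ and differentiate along the line $\bfeta+t\bv$. The transport
theorem and Lemma \ref{chain}, applied with the constant $e=a$, give
\begin{equation}\label{reynolds}
\frac12\frac d{dt}\Big|_{t=0}m_{\bfeta+t\bv}(a,a)
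=\sR_\bfeta(a,a)+\frac12\int_\Gamma(\bv\cdot\bN_\bfeta)|\bu|^2 .
\end{equation}
Apply It\^o's formula to the energy
\[
\sE=\tfrac12\,\mu\cdot\mathsf M(\bfeta)^{-1}\mu
+\tfrac12\langle\sL_e\bfeta,\bfeta\rangle ,
\]
which is comparable to $\|a\|_{\sX_1}^2+\|\bfeta\|_{\bH^2_0}^2$. The first
derivative in $\mu$ contributes $B(\bfeta,a;a)\,dt+g(\bfeta,a;a)\,dW$. The
derivative in $\bfeta$ contributes $\langle\sL_e\bfeta,\bv\rangle$ minus the
quantity \eqref{reynolds}, and so cancels three terms of $B(\bfeta,a;a)$. The
first integral in \eqref{F} vanishes for $\bq=\bu$, and the friction term is
nonpositive. If $(\xi_i)$ is an orthonormal basis of $U_0$, the It\^o
correction is
\[
\frac12\sum_i\sup_{0\ne e\in X_n}
\frac{|g(\bfeta,a;e)\xi_i|^2}{m_\bfeta(e,e)}
\le C\|G(\bu\circ\Theta_\bfeta,\bfeta)\|^2\le C\sE .
\]
Therefore, before $T_n$,
\[
d\sE+2\nu\int_{\sO_\bfeta}|\bD(\bu)|^2\,dt
\le C(|P|^2+\sE)\,dt+g(\bfeta,a;a)\,dW,\qquad\|g(\bfeta,a;a)\|\le C\sE .
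\]
Also $\sE(0)\le C$, because $m_\bfeta(a,a)=\ell_0(a)\le C\|a\|_{\sX_1}$ at
$t=0$. Stop when $\sE$ reaches a given level, integrate and square. Doob's and
Gronwall's inequalities bound the second moments of $\sup\sE$ and of
$\int\!\int|\bD(\bu)|^2$, independently of the level and of $n$. This excludes
explosion, and Lemma \ref{coord}(3) gives the bound on $\Lambda_n$.
\end{proof}

\section{Passing $n\to\infty$}

\subsection{Tightness}
Consider the continuous adapted processes
\[
Z_n(t)=\big(\bfeta_n(t),\,(\mu^n_k(t))_{k\ge1},\,t\wedge T_n,\,W(t)\big)
\in\mathcal Z:=\bH^s_0(0,L)\times\R^{\mathbb N}\times\R\times U .
\]

\begin{lem}\label{tight}
The laws of $(Z_n,\Lambda_n)$ are tight in the Polish space
$C([0,T];\mathcal Z)\times\R$.
\end{lem}

\begin{proof}
It suffices to treat each component, and $\Lambda_n$, $t\wedge T_n$ and $W$ are
immediate. The variable $\Lambda_n$ controls $\bfeta_n$ in
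$L^\infty(0,T;\bH^2_0)\cap W^{1,\infty}(0,T;\bL^2)$, which embeds compactly in
$C([0,T];\bH^s_0)$. By \eqref{bounds} it controls the drift of $\mu^n_k$ in
$L^{4/3}(0,T_n)$, hence its integral in $C^{1/4}[0,T]$. Let $M^n_k$ be the
stochastic integral in \eqref{galerkin}. The Burkholder-Davis-Gundy inequality
gives
\begin{equation}\label{bdg}
\bE|M^n_k(t)-M^n_k(t')|^4\le C_k|t-t'|^2\,\bE\Lambda_n^2 ,
\end{equation}
so Kolmogorov's tightness criterion applies.
\end{proof}

\subsection{Almost sure convergence}
By the theorems of Prokhorov and Skorokhod we may pass to a subsequence and to
a new probability space, keeping the notation and the laws, so that almost
surely
\[
\Lambda_n\to\Lambda,\qquad
Z_n\to Z=\big(\bfeta,(\mu_k),t\wedge T_\infty,W\big)
\ \text{ in }C([0,T];\mathcal Z).
\]
Here $T_\infty=\lim T_n$, and $\bE\Lambda^2<\infty$ by Fatou's lemma. The last
component of $Z_n$ is now called $W_n$. Since $a_n(t)$ is a continuous function
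of $Z_n(t)$, it is defined on the new space. The first equation of
\eqref{galerkin} and the formula for $\Lambda_n$ still hold.

Let $(\sF_t)$ be the usual augmentation of the filtration of $Z$. Then
$T_\infty$ is a stopping time, because
$\{T_\infty<t\}=\{t\wedge T_\infty<t\}$. Let $\mathbf 1_n$ and $\mathbf 1$ be
the indicator functions of $[0,T_n]$ and $[0,T_\infty]$.

\begin{lem}[Convergence of the velocities]\label{conv}
There is a predictable $\sX_1$-valued process $a$ such that almost surely
$m_{\bfeta(t)}(a(t),e_k)=\mu_k(t)$ for all $k$ and $t$, and:
\begin{enumerate}
\item $a_n(t)\rightharpoonup a(t)$ in $\sX_1$ and
$\bfeta_n(t)\rightharpoonup\bfeta(t)$ in $\bH^2_0$, for every $t$;
\item $\mathbf 1_n\bu_n\to\mathbf 1\bu$ weakly in $L^2(0,T;V)$ and strongly in
$L^2(0,T;\bH^{3/4}(\sO))$;
\item $\bfeta(t)=\bfeta_0+\int_0^{t\wedge T_\infty}\bv$, the pair $(\bu,\bv)$
is admissible for a.e.\ $t<T_\infty$, and
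\[
\sup_{t\le T}\big(\|a\|^2_{\sX_1}+\|\bfeta\|^2_{\bH^2_0}\big)
+\int_0^{T_\infty}\|\bu\|^2_{\bH^1}\le\Lambda .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix a sample point at which $(Z_n,\Lambda_n)$ converges, so that
$\sup_n\Lambda_n<\infty$. For each $t$ the sequence $a_n(t)$ is bounded in
$\sX_1$. By Lemma \ref{coord}(1), every weak cluster point $a(t)$ satisfies
$m_{\bfeta(t)}(a(t),e_k)=\mu_k(t)$ for all $k$. By coercivity and density there
is only one such point. This proves (1), the claim for $\bfeta_n$ being clear.

The $m_{\bfeta(t)}$-orthogonal projection of $a(t)$ onto $X_l$ is a continuous
function of $Z(t)$, and it tends to $a(t)$ as $l\to\infty$. Hence $a$ is
predictable.

For $t\ne T_\infty$, (1) and Lemma \ref{coord}(1) show that
$\mathbf 1_n\bu_n(t)\to\mathbf 1\bu(t)$ weakly in $\bL^2(\sO)$, hence strongly
in $\bH^1(\sO)'$. By bounded convergence this holds in $L^2(0,T;\bH^1(\sO)')$.
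The sequence is bounded in $L^2(0,T;V)$, so (2) follows from Ehrling's
inequality
\[
\|\cdot\|_{\bH^{3/4}}\le\varepsilon\|\cdot\|_{\bH^1}
+C_\varepsilon\|\cdot\|_{(\bH^1)'} .
\]
The constraints \eqref{adm}, written on $\sO$, are linear in $(\bu_n,\bv_n)$
with uniformly convergent coefficients. So (3) follows from (1), (2) and weak
lower semicontinuity.
\end{proof}

\begin{thm}\label{limit}
The process $W$ is an $(\sF_t)$-Wiener process with covariance $Q$. For every
$e\in\sX_2$, almost surely for all $t\le T$,
\begin{equation}\label{eq}
m_{\bfeta(t)}(a(t),e)=\ell_0(e)+\int_0^{t\wedge T_\infty}B(\bfeta,a;e)
+\int_0^{t\wedge T_\infty}g(\bfeta,a;e)\,dW .
\end{equation}
\end{thm}

\begin{proof}
The increments of $W_n$ after a time $t'$ are independent of $Z_n|_{[0,t']}$.
This property and the law of $W_n$ pass to the limit, which proves the first
claim. By \eqref{bounds} and density, it suffices to prove \eqref{eq} for
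$e=e_k$.

\emph{The drift.} We argue pathwise, and in this step we absorb $\mathbf 1_n$
into $\bu_n$ and $\bv_n$. Write the integrals in \eqref{F} and \eqref{R} over
$\sO$ and $\Gamma$. Their geometric coefficients converge uniformly. By Lemma
\ref{coord}(1), $\bq_n=\sT_{\bfeta_n}e\to\bq$ in $C([0,T];\bH^1(\sO))$. By
Lemma \ref{conv}(2), $\bu_n$ converges strongly in $L^2(0,T;\bL^4(\sO))$ and
its trace converges strongly in $L^2(0,T;\bL^4(\Gamma))$. By Lemma
\ref{conv}(1), compactness of $E^\pm$ and bounded convergence, $\Ext\bv_n$ and
$E^+h(\bv_n,\bfpsi)$ converge strongly in $L^2(0,T;L^3(\sO))$.

Apart from the elastic and pressure terms, every term is therefore a product of
two factors that converge in $L^2$ of space and time, one of them strongly:
\[
\begin{array}{c|c|c}
&\text{weakly convergent}&\text{strongly convergent}\\ \hline
\text{in }\sO&\nabla\bu_n&
\bu_n\otimes\bq_n,\ \ \nabla\bq_n,\ \ \bq_n\times\Ext\bv_n,\ \
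E^+h(\bv_n,\bfpsi)\\
\text{in }\sO&\bu_n\otimes\bu_n&\nabla\bq_n\\
\text{on }\Gamma&\bv_n,\ \ \bu_n,\ \ h(\bv_n,\bfpsi)&
\bu_n\otimes\bq_n,\ \ \bq_n-\bfpsi,\ \ \bu_n
\end{array}
\]
For the second row, $\bu_n\otimes\bu_n$ converges in $L^1$, and it is bounded
in $L^2$ because $\int_0^T\|\bu_n\|_{\bL^4}^4\le C\Lambda_n^2$. The elastic and
pressure terms converge by dominated convergence. Hence, almost surely for
every $t$,
\begin{align*}
M^n_k(t)&=\mu^n_k(t)-\ell_0(e_k)-\int_0^{t\wedge T_n}B(\bfeta_n,a_n;e_k)\\
&\longrightarrow
M(t):=\mu_k(t)-\ell_0(e_k)-\int_0^{t\wedge T_\infty}B(\bfeta,a;e_k).
\end{align*}

\emph{The noise.} Put $g_n=\mathbf 1_ng(\bfeta_n,a_n;e_k)$ and
$g_\infty=\mathbf 1g(\bfeta,a;e_k)$. Lemma \ref{conv}, Assumption \ref{G} and
the continuity noted after \eqref{Theta} show that $g_n\to g_\infty$ in
$L^2(0,T;L_2(U_0;\R))$ almost surely. Let the basis $(\xi_i)$ of $U_0$ consist
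of eigenvectors of $Q$, and write $W_n=\sum\beta^n_i\xi_i$ and
$W=\sum\beta_i\xi_i$. By \eqref{galerkin} and equality of laws, for $n\ge k$
the processes
\[
M^n_k,\qquad(M^n_k)^2-\int_0^\cdot\|g_n\|^2,\qquad
M^n_k\beta^n_i-\int_0^\cdot g_n\xi_i
\]
are martingales for the filtration of $Z_n$. At each time they converge almost
surely, and they are bounded in $L^2(\Omega)$ by \eqref{bounds} and
\eqref{bdg}. Multiply their increments over $[t',t]$ by a bounded continuous
function of $Z_n|_{[0,t']}$, take expectations and let $n\to\infty$. It follows
that their limits, which are continuous and adapted, are
$(\sF_t)$-martingales. Thus
$\langle M\rangle=\int_0^\cdot\|g_\infty\|^2$ and
$\langle M,\beta_i\rangle=\int_0^\cdot g_\infty\xi_i$. The martingale
$M-\int_0^\cdot g_\infty\,dW$ therefore has zero quadratic variation. It starts
at $0$, so it vanishes.
\end{proof}

\section{Passing to general test processes}

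It remains to stop the solution and to allow $e$ in \eqref{eq} to be random and
time dependent. Define
\begin{equation}\label{stop}
T^\bfeta=T\wedge\inf\Big\{t>0:\ \inf_\sO J_{\bfeta(t)}\le\delta_1\ \text{ or }\
\|\bfeta(t)\|_{\bH^s}\ge1/\delta_2\Big\}.
\end{equation}

\begin{lem}[The stopping time]\label{positive}
$T^\bfeta$ is a stopping time, and $0<T^\bfeta\le T_\infty$ almost surely.
\end{lem}

\begin{proof}
The infimum in \eqref{stop} is the hitting time of a closed subset of $\bH^s_0$
by a continuous adapted process. By \eqref{delta} the process starts outside
this set. If $T_\infty<T$, then $\|\bfeta_n(T_n)\|_{\bH^s}=1/\delta_2$ for
large $n$. Hence $\|\bfeta(T_\infty)\|_{\bH^s}=1/\delta_2$, and
$T^\bfeta\le T_\infty$.
\end{proof}

We return to ALE variables and set
\begin{equation}\label{solution}
\hat\bfeta(t)=\bfeta(t\wedge T^\bfeta),\qquad
\hat\bu(t)=\mathbf 1_{\{t\le T^\bfeta\}}\,
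\big(\sT_{\bfeta(t)}a(t)\big)\circ\Theta_{\bfeta(t)} .
\end{equation}
Replacing $\bfeta$ by $\hat\bfeta$ does not change \eqref{stop}.

\begin{thm}[Main result]\label{main}
Let $(\bu_0,\bv_0)\in\bL^2$ and $P_{in/out}\in L^2(0,T)$. Let $G$ satisfy
Assumption \ref{G}, and let $\delta_1,\delta_2$ and $\bfeta_0\in\bH^2_0(0,L)$
satisfy \eqref{delta}. Then problem \eqref{fluid}--\eqref{slip} has a
martingale solution in the sense of Definition \ref{def}, with the stopping
time \eqref{stop}. One such solution is \eqref{solution}.
\end{thm}

\begin{proof}
Measurability, integrability and property (1) of Definition \ref{def} follow
from Lemmas \ref{conv} and \ref{positive}. Let $\bQ=(\bq,\bfpsi)$ be a test
process as in property (2). Its paths are weakly continuous in $\sD$, so the
constraints also hold at $t=T^\bfeta$.

\emph{Coordinates of $\bQ$.} For $t\le T^\bfeta$, Lemma \ref{coord}(2) gives a
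unique $e(t)\in\sX_2$ with last component $\bfpsi(t)$ and
$\sT_{\bfeta(t)}e(t)=\bq(t)\circ\Theta_{\bfeta(t)}^{-1}$. Keep $e$ constant
after $T^\bfeta$. Its paths are bounded in $\sX_2$. By Lemma \ref{coord}(1),
$e(t)\in\sX_1$ depends continuously on
$(\bfeta,\bQ)(t\wedge T^\bfeta)\in\sK\times\bL^2$. So $e$ is adapted and
continuous in $\sX_1$.

The map $(t,x)\mapsto(t,A_{\bfeta(t)}(x))$ is locally bi-Lipschitz in
$\{r<1\}$, and $\bq\in H^1((0,T)\times\sO)$. Hence
\begin{equation}\label{euler}
\big(\partial_t(\bq\circ A_\bfeta^{-1})\big)\circ A_\bfeta
=\partial_t\bq-(\bw\cdot\nabla^\bfeta)\bq .
\end{equation}
This lies in $L^2(0,T^\bfeta;\bL^{4/3}(\sO))$, because
$\bw\in L^\infty(0,T;\bL^4(\sO))$. So Lemma \ref{chain} applies pathwise, and
$e\in H^1(0,T;\sX_0)$.

\emph{The product rule.} The embedding $\sX_2\subset\sX_0$ is compact and
dense. By the spectral theorem, some orthonormal basis $(b_i)$ of $\sX_0$ is
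also an orthogonal basis of $\sX_2$. Put
$\pi_le=\sum_{i\le l}(e,b_i)_{\sX_0}b_i$. The coefficients
$(e(t),b_i)_{\sX_0}$ are adapted and absolutely continuous. Apply It\^o's
product rule to each of them and to \eqref{eq} with $b_i$, and sum over
$i\le l$. For $t\le T^\bfeta$ this gives
\begin{align*}
m_{\bfeta(t)}(a(t),\pi_le(t))={}&\ell_0(\pi_le(0))
+\int_0^t\big[m_\bfeta(a,\pi_l\partial_te)+B(\bfeta,a;\pi_le)\big]\\
&+\int_0^tg(\bfeta,a;\pi_le)\,dW .
\end{align*}
The $\pi_l$ are contractions converging strongly to the identity, both in
$\sX_0$ and in $\sX_2$. By \eqref{m0}, \eqref{bounds} and dominated convergence
we may remove $\pi_l$, the stochastic integrals converging uniformly in $t$ in
probability.

Finally, \eqref{inertia} and \eqref{euler} give
\[
m_\bfeta(a,\partial_te)+\sR_\bfeta(a,e)
=\int_\sO J_\bfeta\,\hat\bu\cdot
\big(\partial_t\bq-(\bw\cdot\nabla^\bfeta)\bq\big)
+\int_\Gamma\bv\cdot\partial_t\bfpsi .
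\]
By the definitions of $m$, $\ell_0$, $B$ and $g$, the remaining terms are those
of \eqref{weak}. Thus \eqref{weak} holds almost surely for every
$t\le T^\bfeta$, with $\bv$ as the representative of $\partial_t\hat\bfeta$.
\end{proof}

\end{document}
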